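\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem*{example}{Example}
\numberwithin{theorem}{section} \numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
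\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\erfc}{erfc}

\begin{document}
\title[Sheaves on $K3\times E$ and mock modular forms]{Donaldson--Thomas invariants of $K3\times E$ and Mock Modular Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=S\times E$ be the product of a projective K3 surface and an elliptic curve. We compute the reduced attractor Donaldson--Thomas invariants of two-dimensional sheaves in every ample class $\beta+mS$ with $\beta$ primitive. They are given by the mock Jacobi forms which Dabholkar, Murthy and Zagier attached to black holes. We deduce the S-duality conjecture for these classes: the generating functions form a mixed mock modular form of weight $-21/2$, with an explicit holomorphic anomaly.
\end{abstract}
\maketitle

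\section{Introduction and Statement of Results}

Dyson \cite{Dy} hoped that mock theta functions would find a place in superstring theory. Malmendier and Ono \cite{MO} exhibited one in four-dimensional gauge theory: confirming a conjecture of Moore and Witten, they showed that a harmonic Maass form of weight $1/2$ computes the $\mathrm{SO}(3)$-Donaldson invariants of $\C\mathrm{P}^2$. Superstring theory makes a prediction of the same kind one complex dimension higher. The four-manifold becomes a divisor $D$ which moves in a compact Calabi--Yau threefold $X$, and Donaldson invariants become Donaldson--Thomas invariants of sheaves with first Chern class $D$. In physics these count D4-D2-D0 black holes.

\begin{conjecture}[S-duality \cite{MSW,ABMP,AlP}; see \cite{DMZ} for $K3\times E$]
If $D$ is ample, then the generating functions of the attractor Donaldson--Thomas invariants in class $D$ are the components of a vector-valued mock modular form, possibly of higher depth, for the lattice $H^2(X,\Z)$ with the form $D\cdot x^2$. The failure of modularity is determined by the decompositions of $D$ into effective classes.
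\end{conjecture}

The model for this conjecture is the non-compact case of Vafa--Witten theory on $\C\mathrm{P}^2$, where Hurwitz class numbers appear \cite{VW}. On compact threefolds, sheaves on the fibres of K3 fibrations give ordinary modular forms \cite{GS,BCD}, but these classes are not ample. For ample classes the evidence concerns finitely many coefficients: see \cite{Sh} for the hyperplane class of the quintic, and \cite{AFKP,AFKPS,He} for reducible classes. To our knowledge, the predicted mock modular behaviour has not been proved for any ample class on a compact Calabi--Yau threefold. We prove it for $K3\times E$.

Let $S$ be any complex projective K3 surface, $E$ an elliptic curve, and $X=S\times E$. We also write $S$ for the class of a fibre over $E$. Throughout,
\[
D=\beta+mS,\qquad \beta\in\Pic(S)\ \text{ample and primitive},\qquad \beta^2=2N,\qquad m\geq 1.
\]
These ample classes are all reducible, and they contain non-reduced divisors if $m\ge2$. Let $\Lambda=\Z\oplus\Pic(S)\oplus\Z$, with the Mukai pairing
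\[
\la(r,c,s),(r',c',s')\ra=c\cdot c'-rs'-r's,
\]
and put $\pt=(0,0,1)$. The class of a complex on $X$ is the pair $\gamma=(v,w)\in\Lambda^2$ of Mukai vectors of its restriction to a fibre and of its direct image on $S$. For a two-dimensional sheaf with first Chern class $D$ we have
\begin{equation}\label{class}
v=(0,\beta,n),\qquad w=(m,\alpha,k).
\end{equation}
In Section~\ref{secDT} we define the reduced attractor invariant $\Omega(v,w)$, which counts stable sheaves modulo $G=E\times\Pic^0(E)$. With $q=e^{2\pi i\tau}$, its generating function is
\begin{equation}\label{hgamma}
h_\gamma(\tau):=(-1)^{\la v,w\ra+1}\sum_{u\in w+\Z\pt}\Omega(v,u)\,q^{(v^2u^2-\la v,u\ra^2)/4Nm}.
\end{equation}

Let $K=\beta^\perp\subset H^2(S,\Z)$, and let $x\mapsto x_\perp$ be the orthogonal projection of $H^2(S,\Z)$ onto $K^\vee$. The lattice $(H^2(X,\Z),D\cdot x^2)$ is the sum of a hyperbolic plane and $K(m)$. Its discriminant form is therefore $K^\vee/mK$, with quadratic form $\mu^2/2m$. We put
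\[
\mu(\gamma):=(\alpha+mx)_\perp\in K^\vee/mK,\qquad\text{where } x\in H^2(S,\Z),\ \ x\cdot\beta=-n.
\]
Finally, define $p_{24}$ by $\eta(\tau)^{-24}=\sum_{k\in\Z} p_{24}(k+1)q^k$, and for $0\neq u\in\Lambda$ put
\[
p(u):=p_{24}(u^2/2+1),\qquad J(u):=\sum_{r\mid u}r^{-2}\,p(u/r).
\]

\begin{theorem}\label{Main}
There is a mixed mock modular form $(h_\mu)_{\mu\in K^\vee/mK}$ such that $h_\gamma=h_{\mu(\gamma)}$ for every class \eqref{class}. Its completion $(\widehat h_\mu)$ has weight $-21/2$ for the Weil representation of $\mathrm{Mp}_2(\Z)$ attached to $K^\vee/mK$, and
\begin{equation}\label{anomaly}
\frac{\partial\widehat h_{\mu(\gamma)}}{\partial\overline\tau}
=\frac{i\sqrt{Nm}\;p(v)}{8\pi(\im\tau)^{3/2}}\sum_{u\in w+\Z v+\Z\pt}J(u)\,q^{u^2/2m}\,\overline q^{\,\la u,v\ra^2/4Nm}.
\end{equation}
\end{theorem}

The right side of \eqref{anomaly} is not identically zero, and it has the predicted form for the decomposition of $D$ into $\beta$ and $mS$. Up to sign, $p(v)$ counts sheaves in the class $\beta$, and $J(u)$ is a rank $m$ Vafa--Witten invariant of $S$.

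Theorem~\ref{Main} follows from a closed formula. Dijkgraaf, Verlinde and Verlinde \cite{DVV} proposed that black holes on $K3\times E$ are counted by the reciprocal of the Igusa cusp form $\chi_{10}$. Dabholkar, Murthy and Zagier \cite{DMZ} extracted from $1/\chi_{10}$ a sequence of mock Jacobi forms
\[
\psi^F_N(\tau,z)=\sum_{k,\ell} c^F_N(k,\ell)\,q^k\zeta^\ell,\qquad \zeta=e^{2\pi iz}
\]
(see Section~\ref{secDMZ}), and argued on physical grounds that these count single-centered black holes. We show that they count sheaves.

\begin{theorem}\label{Formula}
For every class \eqref{class} we have
\[
\Omega(v,w)=(-1)^{\la v,w\ra+1}\sum_{\substack{r\geq1,\ u\in\Lambda/\Z v\\ ru\equiv w \bmod \Z v}}\frac1r\;c^F_N\!\left(\frac{u^2}{2},\la u,v\ra\right).
\]
\end{theorem}

\noindent{\it Two remarks.}

\smallskip\noindent
1) For threefolds with $h^1(\cO_X)=0$ the predicted weight is $-1-b_2/2$. Our invariants are reduced by $G$, and their weight is $1-b_2/2$. We prove nothing about the case $h^1(\cO_X)=0$, or about imprimitive $\beta$.

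\smallskip\noindent
2) A given surface $S$ sees only those $\mu$ which come from algebraic classes. Every $\mu$ is seen by some deformation of $(S,\beta)$.

\smallskip
Our enumerative inputs are the count of curves on $K3\times E$ by Oberdieck, Pixton and Shen \cite{OPi,OS,Ob}, and the count of sheaves on $K3\times\C$ by Maulik and Thomas \cite{MT}. To reach them, we regard a sheaf on $X$ as a quasimap from $E$ to a moduli space on $S$. This idea is due to Nesterov \cite{Ne}, who used it to compare sheaves of positive rank with those of rank one. Another comparison in positive rank, by autoequivalences and wall-crossing, is announced in \cite{Ob}. We allow quasimaps with values in the heart of a Bridgeland stability condition, and we determine how their number depends on the heart (Theorem~\ref{WC}). The jumps are those predicted by Sen \cite{Sen}. We then find a path from attractor stability to ideal sheaves of curves, along which the jumps add up to an Appell--Lerch sum. The Hall algebra argument is modelled on \cite{Br2,BCR}, and the principle that most reduced wall-crossing terms vanish comes from \cite{OS,OPT}.

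In Section~\ref{secDT} we define the invariants and deform $S$ to a convenient surface. Section~\ref{secHall} collects facts on stability conditions and Hall algebras. The wall-crossing formula is proved in Section~\ref{secWC}, and the path is constructed in Section~\ref{secPath}. Section~\ref{secDMZ} recalls the mock Jacobi forms, and Section~\ref{secProof} contains the proofs of the two theorems and an example.

\section{Donaldson--Thomas invariants on $K3\times E$}\label{secDT}

Here we define $\Omega(v,w)$, reduce its computation to special K3 surfaces, and state the known formula for curves.

\subsection{The attractor invariants.}
Let $\pi_S,\pi_E$ be the projections of $X$. For $a\in E$ let $i_a:S\to X$ be the inclusion of the fibre, and write $F_a=\mathbf{L}i_a^*F$. If $F,F'$ have classes $(v,w),(v',w')$, then
\begin{equation}\label{euler}
\chi(F,F')=\la w,v'\ra-\la v,w'\ra .
\end{equation}
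The group $G$ acts on $D^b(X)$ by translation and tensor product. As in \cite{Gu}, we control this action by determinants. Choose $A_1,\dots,A_b\in D^b(S)$ whose classes form a basis of $\Lambda$, and put
\[
\delta(F):=\big(\det \mathbf{R}\pi_{E*}\mathbf{R}\mathcal{H}om(\pi_S^*A_j,F)\big)_j\in\Pic(E)^b .
\]
This is additive on triangles. Objects of class $\gamma=(v,w)$ map to one component $\Gamma_\gamma$ of $\Pic(E)^b$. Identifying $G$ suitably with $E^2$, the element $(a,a')$ acts on $\Gamma_\gamma$ as translation by
\begin{equation}\label{action}
\big(\chi(A_j,w)\,a+\chi(A_j,v)\,a'\big)_j .
\end{equation}
These translations form an abelian variety $G_\gamma$ of dimension $\dim(\Q v+\Q w)$. In particular, stabilizers are finite if $v$ and $w$ are independent.

Now let $\gamma$ be as in \eqref{class}. A \emph{part} of $D$ is a class $D'=\beta'+m'S$ such that $D'$ and $D-D'$ are effective and non-zero. For $c\in\Pic(S)_\R$ put $|c|^2:=-c_\perp^2\geq0$. If $D'$ is a part, then $\beta'$ is a sum of at most $2N$ integral curves. Hence $\beta'^2\geq-8N^2$, and
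\begin{equation}\label{parts}
|\beta'|^2\leq 2N+8N^2 .
\end{equation}
So there are finitely many parts. A class $\xi\in\Pic(S)_\Q$ defines a linear form $\theta(D')=\xi\cdot(\beta'-\frac{m'}{m}\beta)$ with $\theta(D)=0$. We call $\theta$ \emph{generic} if it vanishes on no part. Generic forms exist because $D$ is primitive.

\begin{definition}
Let $\theta$ be generic, and let $0<\epsilon\ll1$. A sheaf $F$ of class $\gamma$ is $\theta$-stable if it is pure and
\[
\chi(F',F)+\epsilon\,\theta(c_1(F'))<0
\]
for every subsheaf $F'$ such that $c_1(F')$ is a part of $D$.
\end{definition}

If $B_*$ is the rational divisor class with $\mathrm{ch}_2(F)=B_*\cdot D$, then $\chi(F',F)=(\mathrm{ch}_2(F')-B_*\cdot c_1(F'))\cdot D$. So this is twisted slope stability for the polarization $D$ and a small perturbation of the $B$-field $B_*$. The pair $(D,B_*)$ is the large volume attractor point of \cite{AlP}. The definition is invariant under tensoring by line bundles. There are no strictly semistable sheaves, so the moduli space $\mathfrak{M}_\theta(\gamma)$ is projective \cite{Si,Yo}. We define
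\[
\Omega(\gamma):=e\big([\mathfrak{M}_\theta(\gamma)/G],\nu\big),
\]
the orbifold Euler characteristic weighted by Behrend's function. Our computation will show that it does not depend on $\theta$.

\subsection{Deformations.}
Hotchkiss and Perry \cite{HP} construct, in smooth families of Calabi--Yau threefolds, a symmetric perfect obstruction theory on the quotient of an open moduli space of simple objects by the identity component of the group of autoequivalences, whenever this quotient is Deligne--Mumford. In our case that group is $G$. The stack $[\mathfrak M_\theta(\gamma)/G]$ is the quotient of a projective scheme by a finite group, as one sees by fixing two suitable determinants. By \cite{Be}, $\Omega(\gamma)$ is the degree of its virtual class.

Consider a smooth projective family of K3 surfaces over an irreducible base, on which $\beta$ remains ample and $\alpha,\xi$ remain algebraic. Genericity of $\theta$ is a Zariski open condition, and $\epsilon$ can be chosen uniformly by \eqref{parts}. So $\Omega(\gamma)$ is the same on all fibres where $\theta$ is generic.

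For $u\in\Lambda$ let $u_0=u-\frac{\la u,v\ra}{2N}v$ be its projection to $v^\perp$. We put
\[
\rho:=N+1,\qquad C:=\rho^2\,(2\rho+|w_0^2|).
\]
The formula of Theorem~\ref{Formula} and the constant $C$ depend only on the pair $(v,w)$ up to isometries of $H^*(S,\Z)$.

\begin{lemma}\label{special}
It suffices to prove Theorem~\ref{Formula} under the following assumptions.
\begin{enumerate}
\item Every $x\in\Pic(S)\setminus\Z\beta$ has $|x|^2>C$.
\item $\Pic(S)$ has a basis $\beta,\beta_1,c$ with $\alpha\in\Z\beta+\Z\beta_1$, $\ \beta\cdot c=1+n\rho$, and $c^2\in2\rho\Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the density of Noether--Lefschetz loci, a small deformation allows us to assume that $\Pic(S)$ has rank at least $3$. There are finitely many non-zero $x_\perp$ with $x\in\Pic(S)$ and $|x|^2\le C$. Choose $0\ne L\in\Pic(S)\cap\beta^\perp$ proportional to none of them, with direction close to that of $\xi_\perp$ if $\xi_\perp\neq0$. Tensoring by $L^j$ fixes $v$ and replaces $\alpha$ by $\alpha+mjL$. For $j\gg0$, the saturation $P$ of $\Z\beta+\Z\alpha$ then has rank $2$ and satisfies (1). Moreover, we can move $\xi$ into $P_\Q$ without changing the sign of $\theta$ on any part.

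The primitive embedding of $P$ in the K3 lattice is unique up to isometry \cite{Ni}, so $P^\perp$ contains a hyperbolic plane $U$, with isotropic basis $e_1,e_2$. Since $\beta$ is primitive in the unimodular lattice $U^\perp$, there is $c'\in U^\perp$ with $\beta\cdot c'=1+n\rho$. Put $c=c'+e_1-le_2$, where $l\gg0$ is chosen so that $c^2=c'^2-2l\in2\rho\Z$. The lattice $P'=P\oplus\Z c$ is primitive, because $e_2\cdot c=1$ and $e_2\perp P$. The square of the component of $c$ orthogonal to $P$ tends to $-\infty$ with $l$. Hence $P'$ has signature $(1,2)$ and satisfies (1).

By the surjectivity of the period map, there is a K3 surface with Picard lattice $P'$ whose period lies in the same component of the period domain of $P^\perp$ as that of $S$. By (1), we may take $\beta$ to be ample on it. The locus where $\beta$ is ample is the complement of a locally finite union of hyperplanes, so the two surfaces belong to one irreducible family on which $P$ remains algebraic. Since $C\geq 2N+8N^2$, the only parts of $D$ on the new surface are of the form $jS$ and $D-jS$. As $\theta(S)\ne0$, the form $\theta$ is still generic.
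\end{proof}

\subsection{Curves.}
Normalize $\chi_{10}=q\tilde q\,(\zeta-2+\zeta^{-1})+\cdots$, and write
\[
\frac1{\chi_{10}}=\sum_{N\geq-1}\psi_N(\tau,z)\,\tilde q^N,\qquad
\psi_N=\sum_{k\geq-1}\sum_\ell c_N(k,\ell)\,q^k\zeta^\ell\quad(|q|<|\zeta|<1).
\]
Let $\Hilb(\beta',N+1,n')$ be the Hilbert scheme of curves $Y\subset X$ of class $\beta'+(N+1)[E]$ with $\chi(\cO_Y)=n'$. The primitive case of the next theorem is due to \cite{OPi,OS}.

\begin{theorem}[Oberdieck \cite{Ob}]\label{Igusa}
If $\beta'\in\Pic(S)$ has positive degree with respect to some ample class, then
\[
e\big([\Hilb(\beta',N+1,n')/E],\nu\big)=(-1)^{n'+1}\sum_{r\mid(\beta',n')}\frac1r\,c_N\!\left(\frac{\beta'^2}{2r^2},\frac{n'}r\right).
\]
\end{theorem}

This is stated in \cite{Ob} for effective $\beta'$. If $\beta'$ is not effective, then every $\beta'/r$ has square less than $-2$, and both sides vanish.

\section{Stability conditions and Hall algebras}\label{secHall}

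In this section we state the results on stability conditions and Hall algebras that we use, and we derive a vanishing lemma for reduced invariants.

\subsection{Stability conditions on K3 surfaces.}
Let $\Stab(S)$ be the connected component of the space of stability conditions constructed in \cite{Br1}. An element $\sigma=(Z,\cP)$ has heart $\cP((0,1])$. The \emph{mass} of an object is the sum of $|Z|$ over its Harder--Narasimhan (HN) factors.

Let $H$ be ample and $\lambda\in\R$. Let $\cF_\lambda$ consist of the torsion-free sheaves whose HN slopes $H\cdot c_1/\mathrm{rk}$ are at most $\lambda$, and $\cT_\lambda$ of the sheaves whose torsion-free part has HN slopes greater than $\lambda$. Put $\cA(H,\lambda)=\la\cF_\lambda[1],\cT_\lambda\ra$.

\begin{fact}[\cite{Br1,T1,BM,BLM}]\label{facts}\
\begin{enumerate}
\item Having all HN phases in a given interval is an open condition in families. Objects of bounded mass and bounded phases form a bounded family. The walls for each class are locally finite.
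\item Let $v$ be primitive with $v^2\geq-2$, and suppose that all $\sigma$-semistable objects of class $v$ are stable. Their moduli space $M$ is smooth, projective and connected, with $\dim M=v^2+2$ and $e(M)=p(v)$. There is an ample real divisor class on $M$ which has degree $-\im(Z(w)/Z(v))$ on any family over $E$ of class $(v,w)$.
\item The heart $\cA(H,B\cdot H)$ and $Z(u)=\la e^{B+itH},u\ra$ define $\sigma_{B,tH}\in\Stab(S)$, provided $Z(u)\notin\R_{\leq0}$ for all $u$ of positive rank with $u^2=-2$.
\item Let $t\gg0$. If $v=(0,\beta,n)$ and all curves in $|\beta|$ are integral, then the $\sigma_{B,t\beta}$-semistable objects of class $v$ in the heart are the pure sheaves. If $v=(1,0,-N)$ and $B\cdot H<0$, then the $\sigma_{B,tH}$-semistable objects of class $v$ in the heart are the ideal sheaves of colength $N+1$. In both cases they are stable.
\item Let $f^2=0$, suppose that $\la f,u\ra=1$ for some $u\in\Lambda$, and suppose that all $\sigma$-semistable objects of class $f$ are stable. Their moduli space is a K3 surface $S'$, and there is an equivalence $D^b(S)\to D^b(S')$ taking them to skyscraper sheaves. It takes $\sigma$ into the $\widetilde{\mathrm{GL}}{}_2^+(\R)$-orbit of some $\sigma_{B',\omega'}$ with $\omega'$ ample.
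\end{enumerate}
\end{fact}

\subsection{Vertical objects.}
An object of $D^b(X)$ is \emph{vertical} if it is supported on finitely many fibres. For $A\in D^b(S)$ there is a triangle $A[1]\to(i_{a*}A)_a\to A$, and
\begin{equation}\label{adj}
\Hom(F,i_{a*}A)=\Hom(F_a,A),\qquad \Hom(i_{a*}A,F)=\Hom(A[1],F_a).
\end{equation}
Let $\cV_\sigma(\phi)$ be the extension closure of the objects $i_{a*}A$ with $A\in\cP(\phi)$. These categories, with the central charge $Z(w)$, form a stability condition on the vertical objects (see \cite[\S6]{T2} and \cite[Part III]{BLM}). By \eqref{adj}, a vertical object $T$ satisfies
\begin{equation}\label{vert}
T\in\cV_\sigma([\phi_1,\phi_2])\iff T_a\in\cP([\phi_1,\phi_2+1])\ \text{ for all }a.
\end{equation}

We shall use elementary modifications in the manner of Langton and of \cite{AP}. Let $A'\to F_a\to A''$ be a triangle. By \eqref{adj} it gives maps
\begin{equation}\label{modif}
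F\longrightarrow i_{a*}A'',\qquad i_{a*}A'[-1]\longrightarrow F .
\end{equation}
Let $F'$ be the cocone of the first map or the cone of the second. Then $F'$ agrees with $F$ away from $a$, and the octahedral axiom gives a triangle $A''\to F'_a\to A'$.

\begin{lemma}\label{refine}
Fix $\sigma_0$ and a bound on the mass. For $\sigma$ close to $\sigma_0$, the following holds for every object of $D^b(S)$, and every vertical object, within this bound. Its $\sigma$-HN filtration refines its $\sigma_0$-HN filtration, and a factor with $\sigma_0$-phase in $(j,j+1)$, where $j\in\Z$, has $\sigma$-phase in $(j,j+1)$.
\end{lemma}

\begin{proof}
Masses and phases for $\sigma$ and $\sigma_0$ are uniformly comparable, so the classes of the $\sigma$-stable factors lie in a fixed finite set. By local finiteness of walls, these factors are $\sigma_0$-semistable once $\sigma$ is close to $\sigma_0$. The finitely many strict inequalities among their $\sigma_0$-phases and the integers persist near $\sigma_0$.
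\end{proof}

\subsection{The integration map.}
Consider an extension-closed subcategory of $D^b(X)$ which has no negative Ext groups and is open in families. In its motivic Hall algebra, $f_1*f_2$ parametrizes triangles $F_1\to F\to F_2$ with $F_i$ taken from $f_i$. The elements with at most a simple pole at $\mathbb{L}=1$ form a Lie algebra. It contains the characteristic elements $1_{\cQ}$ of finite type stacks of simple objects. By Joyce's no-poles theorem, it also contains the components $\varepsilon^\sigma_u$ of class $(0,u)$ of $\log 1_{\cV_\sigma(\phi)}$.

For such an element $f$ of class $\gamma$, let $I(f)$ be the constructible function on $\Gamma_\gamma$ obtained by applying the Behrend-weighted integration map to each fibre of $\delta$. We normalize it so that $I(1_\cQ)$ gives the weighted Euler characteristics of the fibres in the algebraic space underlying $\cQ$. Then
\begin{equation}\label{lie}
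I([f_1,f_2])=(-1)^{\chi(\gamma_1,\gamma_2)+1}\chi(\gamma_1,\gamma_2)\;I(f_1)\star I(f_2),
\end{equation}
where $\star$ is convolution with respect to Euler characteristic. After integration over $\Gamma_{\gamma_1+\gamma_2}$, this is the theorem of Joyce and Song \cite{JS}; see \cite[\S2]{T3} for complexes and \cite[\S2]{OPT} for $h^1(\cO_X)\neq0$. Its proof compares $\mathbb{P}\Ext^1(F_1,F_2)$ with $\mathbb{P}\Ext^1(F_2,F_1)$ for each pair $(F_1,F_2)$ separately. All these extensions have determinant $\delta(F_1)+\delta(F_2)$, so the same proof gives \eqref{lie}.

\begin{lemma}\label{vanish}
Let $\gamma=\sum\gamma_i$ have $\dim G_\gamma=2$, and let $g_i$ be $G$-invariant constructible functions on $\Gamma_{\gamma_i}$. If $\sum\dim G_{\gamma_i}>2$, then $e([\Gamma_\gamma/G],g_1\star\dots\star g_l)=0$.
\end{lemma}

\begin{proof}
This number is the Euler characteristic of $[\prod\Gamma_{\gamma_i}/G]$, weighted by $\prod g_i$. The quotient of $\prod G_{\gamma_i}$ by the image of $G$ is an abelian variety of positive dimension. It acts freely on the coarse space and preserves the weight.
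\end{proof}

\begin{lemma}\label{Jlemma}
If $Z(u)\neq0$, then $e([\Gamma_{(0,u)}/E],I(\varepsilon_u^\sigma))=-J(u)$.
\end{lemma}

\begin{proof}
We argue as in \cite{T1,T2}. By Lemma~\ref{refine}, for $\sigma$ near $\sigma_0$ the difference $\varepsilon^\sigma_u-\varepsilon^{\sigma_0}_u$ is a sum of commutators of vertical classes. These are killed by \eqref{euler} and \eqref{lie}. The locus $Z(u)\ne0$ is connected, so the left side is independent of $\sigma$. It is also unchanged by shifts.

If the primitive part of $u$ has square less than $-2$, then there are no semistable objects for generic $\sigma$, and $J(u)=0$. Otherwise we may replace $u$ by $\pm u$ and take $\sigma$ at large volume, so that the semistable objects are the Gieseker semistable sheaves for a generic polarization \cite[\S6]{T1}. Sheaves on different fibres have no extensions, so the logarithm only sees sheaves supported over one point of $E$. The left side is thus the Joyce--Song invariant of $S\times\C$ in class $u$. This equals $-J(u)$ by the multiple cover formula of Maulik and Thomas \cite{MT}.
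\end{proof}

\section{Quasimaps and wall-crossing}\label{secWC}

Here $S$ is any projective K3 surface, and $v\in\Lambda$ is any primitive class with $v^2>0$. Fix a moduli space $M$ as in Fact~\ref{facts}~(2). Let $\mathcal{C}(M)\subset\Stab(S)$ be the open set of those $\sigma$ for which the semistable objects of class $v$ in the heart are exactly the objects of $M$, and these are stable of phase $\phi\in(0,1)$. For $\sigma\in\mathcal{C}(M)$ define the \emph{degree}
\[
d_\sigma(u):=-\im\big(Z(u)/Z(v)\big).
\]

\begin{definition}
Let $\overline{\cQ}_\sigma(w)$ be the stack of $F\in D^b(X)$ of class $(v,w)$ such that $F_a\in\cP([0,1])$ for all $a$, and $F_a\in M$ for all but finitely many $a$. Such an $F$ is a $\sigma$-quasimap if every $F_a$ lies in the heart $\cP((0,1])$. The $\sigma$-quasimaps form an open substack $\cQ_\sigma(w)$.
\end{definition}

Consider the extension-closed category of objects with all fibres in $\cP([0,1])$ and general fibre in $\cP(\phi)$. For two such objects, the complex $\mathbf{R}\pi_{E*}\mathbf{R}\mathcal{H}om(F,F')$ has fibres in degrees $\geq-1$ and general fibre in degrees $\geq0$. On a curve, torsion in degree $j$ contributes to a fibre in degree $j-1$. So the complex lies in degrees $\ge0$, and there are no negative Ext groups. We use the Hall algebra of this category. If $F=F'$ is a quasimap, then all fibres of the complex lie in degrees $\geq0$. Its $\mathcal{H}^0$ is then a torsion-free algebra of rank one, hence $\cO_E$, and so $F$ is simple.

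\subsection{Boundedness.}

\begin{lemma}\label{bounded}
Let $\sigma\in\mathcal{C}(M)$ and $F\in\overline{\cQ}_\sigma(w)$. Then $d_\sigma(w)\geq0$, and every $F_a$ has mass at most
\[
|Z(v)|\,\big(1+2d_\sigma(w)/\sin\pi\phi\big).
\]
The stack $\overline{\cQ}_\sigma(w)$ is of finite type. The space underlying $\cQ_\sigma(jv)$ is $M\times\Pic^j(E)$.
\end{lemma}

\begin{proof}
The rational map $E\dashrightarrow M$ defined by $F$ extends to $E$. Since $E$ has trivial Brauer group, the extension comes from a family $F^\circ$ of objects of $M$. After twisting $F^\circ$ by a line bundle on $E$, there is a map $F^\circ\to F$ with vertical cone $T$. Each $T_a$ is an extension of $F^\circ_a[1]$ by $F_a$, so $T\in\cV_\sigma([0,\phi])$ by \eqref{vert}. Hence $T$ has non-negative degree. So does $F^\circ$, by Fact~\ref{facts}~(2). This proves that $d_\sigma(w)\geq0$.

Suppose that $F_a\notin M$. There is a triangle $A'\to F_a\to A''$ with $A'\in\cP([\phi,1])$ and $0\neq A''\in\cP([0,\phi))$. The first modification in \eqref{modif} lies in $\overline{\cQ}_\sigma(w-v(A''))$, and therefore
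\[
0<d_\sigma(A'')\leq d_\sigma(w).
\]
Write the central charges of the HN factors of $F_a$ as $x_iZ(v)+y_i$, with $x_i,y_i$ real. Then $x_i\geq0$ and $\sum x_i=1$. Also $\sum y_i=0$, and the positive $y_i$ add up to $|Z(v)|\,d_\sigma(A'')/\sin\pi\phi$. This gives the bound on the mass.

By Fact~\ref{facts}~(1), the objects $A''$ which arise in degrees at most $d_\sigma(w)$ form a bounded family. So each modification lowers the degree by at least a fixed amount. After boundedly many steps we reach a family of objects of $M$ whose class lies in a finite set. Such families are bounded by Fact~\ref{facts}~(2), and $F$ is recovered by boundedly many extensions by objects $i_{a*}A''$.

If $w=jv$, then the degree is zero. No modification is possible, and the map to $M$ is constant. So $F=A\boxtimes L$ with $A\in M$ and $L\in\Pic^j(E)$. The K\"unneth formula identifies the tangent spaces.
\end{proof}

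\subsection{The wall-crossing formula.}
Let $\mathcal{C}(M,w)\subset\mathcal{C}(M)$ be the open set where $d_\sigma(w)>0$. For $\sigma$ in this set, put
\[
Q(\sigma):=e\big([\Gamma_{(v,w)}/G],I(1_{\cQ_\sigma(w)})\big).
\]
This is the weighted Euler characteristic of the space of quasimaps modulo $G$. Let $[\,\cdot\,]$ be $1$ or $0$ according as the enclosed statement is true or false, and put
\[
W(\sigma):=(-1)^{\la v,w\ra}p(v)\sum_{u\in w+\Z v}\Big([\im Z(u)>0]-[\la u,v\ra>0]\Big)\la u,v\ra\,J(u).
\]
The sum is finite, locally uniformly in $\sigma$, because $\im Z(v)>0$ and $v^2>0$.

\begin{theorem}\label{WC}
The function $Q^*(\sigma):=Q(\sigma)-W(\sigma)$ is locally constant on $\mathcal{C}(M,w)$.
\end{theorem}

\begin{proof}
Fix $\sigma_0=(Z_0,\cP_0)$. Abbreviate $d_0=d_{\sigma_0}$, $\overline{\cQ}=\overline{\cQ}_{\sigma_0}$ and $\cW=\cV_{\sigma_0}(0)$. On $\cW$ the degree $d_0$ is a positive multiple of the mass. By Lemma~\ref{bounded}, only objects of $\cW$ of degree at most $d_0(w)$ matter below, and their classes $u$ form a finite set. We work in the classes $(0,u)$ and $(v,w-u)$.

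The mass bound of Lemma~\ref{bounded} is locally uniform in $\sigma$. So we may take $\sigma$ so close to $\sigma_0$ that Lemma~\ref{refine} applies to these objects of $\cW$, and to all fibres of objects of $\overline{\cQ}(w-u)$ and of $\cQ_\sigma(w)$. In particular $\cQ_\sigma(w)\subset\overline{\cQ}(w)$. Let $\cW_+$ and $\cW_-$ consist of the objects of $\cW$ whose $\sigma$-phases are $>0$ and $\leq0$, respectively. Then $1_\cW=1_{\cW_+}*1_{\cW_-}$. We claim that
\begin{equation}\label{hall}
1_{\overline{\cQ}}=1_{\cW_+}*1_{\cQ_\sigma\cap\overline{\cQ}}*1_{\cW_-}.
\end{equation}

Let $F\in\overline{\cQ}(w-u)$. If the first $\sigma$-HN factor of some $F_a$ has phase greater than $1$, then it is $A[1]$ with $i_{a*}A\in\cW_+$. Replace $F$ by the cone of $i_{a*}A\to F$. By \eqref{modif} this is again in $\overline{\cQ}$, and its degree has dropped by at least a fixed amount. So after finitely many steps all fibres have $\sigma$-phases $\leq1$. Next, if the last $\sigma$-HN factor $A$ of some fibre has phase $\leq0$, then $i_{a*}A\in\cW_-$, and we pass to the cocone of $F\to i_{a*}A$. The $\sigma$-phases of the fibres remain $\leq1$, and this process also stops. We obtain a filtration of the original object with successive factors $T_+\in\cW_+$, $F'\in\cQ_\sigma\cap\overline{\cQ}$ and $T_-\in\cW_-$. By \eqref{adj},
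\[
\Ext^{\leq0}(T_+,F')=\Ext^{\leq0}(F',T_-)=\Ext^{\leq0}(T_+,T_-)=0 .
\]
So the filtration is unique up to unique isomorphism. Conversely, every object with such a filtration lies in $\overline{\cQ}$. This proves \eqref{hall}.

For $\sigma=\sigma_0$, identity \eqref{hall} reads $1_{\overline{\cQ}}=1_{\cQ_{\sigma_0}}*1_\cW$. Cancelling $1_{\cW_-}$, we find that in class $(v,w)$
\[
1_{\cQ_\sigma}=1_{\cW_+}^{-1}*1_{\cQ_{\sigma_0}}*1_{\cW_+}.
\]
Now $1_{\cW_+}$ is an ordered product, over the positive $\sigma$-phases, of exponentials of sums of elements $\varepsilon^\sigma_u$. Hence
\begin{equation}\label{expand}
1_{\cQ_\sigma(w)}=1_{\cQ_{\sigma_0}(w)}-\sum_{u}\big[\varepsilon^\sigma_u,1_{\cQ_{\sigma_0}(w-u)}\big]+\cdots,
\end{equation}
where $u$ runs over the classes of $\cW$ with $\im Z(u)>0$, and the dots stand for brackets of at least three elements.

Apply $I$ and integrate over $[\Gamma_{(v,w)}/G]$. By Lemma~\ref{vanish} the dots contribute nothing, and neither do the terms with $w-u\notin\Z v$. If $w-u=jv$, then by \eqref{action} the element $(a,a')\in G$ acts on $\Gamma_{(0,u)}$ through $a$, and on $\Gamma_{(v,jv)}$ through $ja+a'$. These are coordinates on $G$, so the integral of the convolution is a product of two factors. The first is $-J(u)$, by Lemma~\ref{Jlemma}. The second is $-e(M)=-p(v)$, since $M\times\Pic^j(E)$ is smooth of odd dimension. As $\chi((0,u),(v,jv))=\la u,v\ra\equiv\la v,w\ra\pmod2$, equation \eqref{lie} gives
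\[
Q(\sigma)-Q(\sigma_0)=(-1)^{\la v,w\ra}p(v)\sum_{\substack{u\in w+\Z v\\ Z_0(u)\in\R_{>0},\ \im Z(u)>0}}\la u,v\ra\,J(u).
\]
Here we may include classes $u$ which do not occur in $\cW$, since these have $J(u)=0$ by Lemma~\ref{Jlemma}. Every $u\in w+\Z v$ has $d_0(u)>0$, so the condition $Z_0(u)\in\R_{>0}$ is equivalent to $\im Z_0(u)=0$. The right side is therefore $W(\sigma)-W(\sigma_0)$.
\end{proof}

For the hearts $\cA(H,\lambda)$, quasimaps have a concrete description.

\begin{lemma}\label{sheaf}
Let $F\in D^b(X)$ have general fibre in $\cT_\lambda$. All fibres of $F$ lie in $\cA(H,\lambda)$ if and only if $F$ is a sheaf and
\[
\Hom(i_{a*}\cT_\lambda,F)=0=\Hom(F,i_{a*}\cF_\lambda)\quad\text{for all }a .
\]
In this case, vertical subsheaves of $F$ are filtered by sheaves in $i_{a*}\cF_\lambda$, and vertical quotients of $F$ are filtered by sheaves in $i_{a*}\cT_\lambda$.
\end{lemma}

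\begin{proof}
Suppose that the fibres lie in degrees $-1$ and $0$. Then $\mathcal{H}^j(F)=0$ for $j>0$, by Nakayama's lemma. If the lowest cohomology sheaf had degree $j<0$, it would be vertical, and would contribute to a fibre in degree $j-1$. So $F$ is a sheaf. For a sheaf $F$ and a local parameter $x$ at $a$, the cohomology sheaves of $F_a$ are $\ker x$ and $F/xF$. The two vanishing conditions say that these lie in $\cF_\lambda$ and $\cT_\lambda$, respectively. For the last claim, filter by the kernels or by the images of the powers of $x$.
\end{proof}

\section{From two-dimensional sheaves to curves}\label{secPath}

We return to the class \eqref{class}, under the assumptions of Lemma~\ref{special}. All curves in $|\beta|$ are then integral. Let $M$ be the moduli space of pure sheaves of class $v$. We shall identify $M$ with a Hilbert scheme of points on another K3 surface, without leaving $\mathcal{C}(M,w)$. The choice of $S$ is in the spirit of the density of Hilbert schemes in moduli \cite{MM}.

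\subsection{A ray of stability conditions.}
Put
\[
f:=(\rho,c,c^2/2\rho),\qquad B:=\frac1\rho\Big(c-\frac{\beta}{2N}\Big),\qquad t_0:=\frac1{2N\rho}.
\]
Then $f^2=0$, $\la f,v\ra=1$, $f_0^2=-1/2N$ and $B\cdot\beta=n$. The central charge $Z_t(u)=\la e^{B+it\beta},u\ra$ is
\[
Z_t(u)=\la R_t,u\ra+it\la v,u\ra,\qquad R_t:=(1,B,\tfrac12B^2-Nt^2).
\]
The vector $R_t$ lies in the hyperbolic plane $\Pi=\R\pt+\R f_0\subset v^\perp$, and
\[
R_t^2=2Nt^2,\qquad \la R_t,\pt\ra=-1,\qquad \la R_t,f\ra=N\rho\,(t^2-t_0^2).
\]

\begin{lemma}\label{nowalls}
We have $\la R_t,w\ra>0$ for all $t>0$. If $t>t_0$, then there is no $u\in\Lambda\setminus\Z v$ with $u^2\geq-2$, $\ 0\leq\la u,v\ra\leq2N$ and $\la R_t,u\ra=0$.
\end{lemma}

\begin{proof}
Suppose that $u=(r,c_u,s)\in\Lambda$ satisfies $\la R_t,u\ra=0$ and $-\rho^2u_0^2\leq C$. The component of $u_0$ in $\Pi$ is orthogonal to the positive vector $R_t$, so its square is $\leq0$. The component orthogonal to $\Pi$ has square $-|c_u-\frac r\rho c|^2$. Hence
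\[
|\rho c_u-rc|^2\leq-\rho^2u_0^2\leq C,
\]
and so $\rho c_u-rc\in\Z\beta$. Since $\beta,\beta_1,c$ is a basis, it follows that
\begin{equation}\label{span}
u=xv+y\,\pt+zf\qquad\text{with }x,y,z\in\Z .
\end{equation}
The class $w$ is not of this form, because $\alpha\in\Z\beta+\Z\beta_1$ and $m>0$. So $\la R_t,w\ra$ never vanishes. It is positive for large $t$, which proves the first claim.

A class $u$ as in the second claim has $u_0^2\geq-2-2N=-2\rho$, so \eqref{span} holds. Then $y=z\la R_t,f\ra$ with $\la R_t,f\ra>0$. As $u\notin\Z v$, we get $yz\geq1$. But now $u_0^2=-2\rho yz-z^2/2N<-2\rho$, a contradiction.
\end{proof}

\begin{lemma}\label{start}
For $t>t_0$, we have $\sigma_t:=\sigma_{B,t\beta}\in\mathcal{C}(M,w)$ and $\Omega(v,w)=Q^*(\sigma_t)$.
\end{lemma}

\begin{proof}
Let $u$ have positive rank, $u^2=-2$ and $\la u,v\ra=0$. Then $Z_t(u)$ is real, it is positive for large $t$, and it does not vanish for $t>t_0$ by Lemma~\ref{nowalls}. So $\sigma_t$ is a stability condition. The class $v$ has phase $1/2$, and a stable factor of a strictly semistable object of class $v$ would contradict the same lemma. Thus the stable objects do not depend on $t$, and by Fact~\ref{facts}~(4) they are those of $M$. Finally $d_{\sigma_t}(w)=\la R_t,w\ra/2Nt>0$.

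Put $\lambda=n-\epsilon\theta(S)$. Adding a small multiple of $\beta$ to $B$ gives a stability condition $\sigma$ near $\sigma_t$ with heart $\cA(\beta,\lambda)$. On $w+\Z v$ we have $\im Z(u)=t(\la u,v\ra+\epsilon\theta(S)m)$, so $W(\sigma)=0$. By Theorem~\ref{WC}, it remains to show that the $\sigma$-quasimaps of class $\gamma$ are the $\theta$-stable sheaves.

The additive function $\Theta(F')=\chi(F',F)+\epsilon\theta(c_1(F'))$ vanishes on $F$, and
\[
\Theta(i_{a*}A)=\beta\cdot c_1(A)-\lambda\,\mathrm{rk}(A).
\]
Let $F$ be $\theta$-stable. Its general fibre is pure, so it lies in $M$. The image of a non-zero map from $i_{a*}\cT_\lambda$ to $F$ would destabilize $F$, and so would the kernel of a non-zero map from $F$ to $i_{a*}\cF_\lambda$. By Lemma~\ref{sheaf}, $F$ is a quasimap.

Conversely, let $F$ be a quasimap. Its general fibre and its vertical subsheaves are pure, so $F$ is pure. Let $F'\subset F$ be such that $c_1(F')$ is a part of $D$. We may assume that $F'$ is saturated, since saturating does not decrease $\Theta$. The only parts are $jS$ and $D-jS$, so $F'$ or $F/F'$ is vertical. In both cases Lemma~\ref{sheaf} gives $\Theta(F')\leq0$. Equality is excluded because $\theta$ is generic.
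\end{proof}

\subsection{The Fourier--Mukai transform.}
Put $v'=(1,0,-N)$.

\begin{lemma}\label{FM}
There are a K3 surface $S'$, an ample class $H$ on $S'$, and an equivalence $\Phi:D^b(S)\to D^b(S')$ with the following properties.
\begin{enumerate}
\item $\Phi v=v'$, and $\Phi w\equiv w':=-(0,\beta',n')\bmod\Z v'$, where $H\cdot\beta'>0$.
\item $\Phi$ identifies $M$ with the space $M'$ of ideal sheaves of colength $N+1$.
\item $\Omega(v,w)=Q^*(\sigma')$ for some $\sigma'=\sigma_{B',t'H}\in\mathcal{C}(M',\Phi w)$ with $B'\cdot H<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The values of $\im Z_t$ lie in $t\Z$, and $\im Z_t(f)=t$. So for $t>t_0$ the semistable objects of class $f$ in the heart are stable, and they do not depend on $t$. Their phase lies in $(0,1/2)$. By Fact~\ref{facts}~(5), there is an equivalence $\Phi$ taking them to the objects $\cO_x[-1]$, with $x\in S'$. Then $\Phi f=-\pt$, and $\Phi v$ has rank $\la v,f\ra=1$. After twisting by a line bundle we have $\Phi v=v'$.

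The stability condition $\Phi\sigma_t$ lies in the $\widetilde{\mathrm{GL}}{}_2^+(\R)$-orbit of some $\sigma'_t=\sigma_{B_t,\omega_t}$. For $\sigma'_t$ the objects $\cO_x[-1]$ have phase $0$, so the objects of $\Phi(M)$ have phase in $(0,1)$. The part of the orbit where this phase lies in $(0,1)$ is connected, and the sign of the degree is constant on the orbit. The equivalence $D^b(S\times E)\to D^b(S'\times E)$ induced by $\Phi$ commutes with $G$ and with restriction to fibres. So Theorem~\ref{WC} and Lemma~\ref{start} give
\[
\Omega(v,w)=Q^*(\Phi\sigma_t)=Q^*(\sigma'_t).
\]

The imaginary part of the central charge of $\sigma'_t$ is the pairing with $(0,\omega_t,B_t\cdot\omega_t)$. Its composite with $\Phi$ is a positive multiple of $u\mapsto\im\big(Z_t(u)\overline{Z_t(f)}\big)=t\la y_t,u\ra$, where
\[
y_t:=\la R_t,f\ra\,v-R_t .
\]
This vector lies in $(\R v+\R\pt+\R f)\cap f^\perp$, which is a rational plane containing $f$. Hence the classes $\omega_t$ are multiples of a single ample class $H$, and $\Phi y_t=\kappa_t\,(0,H,\lambda_t)$ with $\kappa_t>0$ and $\lambda_t=B_t\cdot H$. Pairing with $v'$ gives
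\[
-\kappa_t\lambda_t=2N\la R_t,f\ra>0 .
\]
As $t\to t_0$, the vector $y_t$ tends to $-R_{t_0}$, which has positive square. So $\kappa_t$ has a positive limit $\kappa$, and $\lambda_t$ tends to $0$ from below. Pairing the limit with $\Phi w$ gives $\kappa\,H\cdot\beta'=\la R_{t_0},w\ra>0$. This proves (1).

An object $A\in\Phi(M)$ lies in $\cA(H,\lambda_t)$ for all $t>t_0$. So $\mathcal{H}^{-1}(A)$ has negative slopes, and $\mathcal{H}^0(A)$ has non-negative slopes. Since $c_1(A)=0$, we conclude that $\mathcal{H}^{-1}(A)=0$ and that the torsion of $A$ is zero-dimensional. That torsion vanishes, because $A$ is stable of phase less than $1$. Thus $A\in M'$. The resulting injection $M\to M'$ is onto, since both spaces are projective and irreducible of dimension $2N+2$. This proves (2), and (3) follows with $\sigma'=\sigma'_t$.
\end{proof}

\begin{proposition}\label{compare}
With the notation of Lemma~\ref{FM}, we have
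\begin{multline*}
(-1)^{n'+1}\,\Omega(v,w)=\sum_{r\mid w'}\frac1r\,c_N\!\left(\frac{w'^2}{2r^2},\frac{n'}{r}\right)\\
-p(v)\sum_{j\in\Z}\big([n'>2Nj]-[j<0]\big)(n'-2Nj)\,J(w'-jv').
\end{multline*}
\end{proposition}

\begin{proof}
Tensoring by a line bundle on $E$, we may replace $\Phi w$ by $w'$. Let $\lambda=B\cdot H<0$, where now $B\in\Pic(S')_\R$. For $\sigma_{B,tH}$ and $t\to\infty$ we have
\[
-\im\big(Z(w')\overline{Z(v')}\big)=\tfrac12\,t^3\,H^2\,(H\cdot\beta')+O(t).
\]
By Fact~\ref{facts}~(4), it follows that $\sigma_{B,tH}\in\mathcal{C}(M',w')$ for $t\gg0$. For stability conditions of this form in $\mathcal{C}(M',w')$, the numbers $Q$ and $W$ depend only on $\lambda$. By Theorem~\ref{WC} their difference is a locally constant function of $\lambda<0$. So it equals $\Omega(v,w)$ for every $\lambda<0$, by Lemma~\ref{FM}~(3).

Take $\lambda<-H\cdot\beta'$. Let $F$ be a quasimap, and let $T$ be its largest vertical subsheaf. Then $F/T$ is torsion-free of rank one, so it has the form $I_Y\otimes\pi_E^*L$ for a curve $Y$. Comparing classes, $w(T)$ has first Chern class $\pi_{S'*}[Y]-\beta'$, whose degree is at least $-H\cdot\beta'$. If $T\neq0$, then this degree is at most $\lambda$, by Lemma~\ref{sheaf}. Hence $T=0$, and $Y\in\Hilb(\beta',N+1,n')$ and $L\in\Pic^0(E)$.

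Conversely, the fibres of these sheaves $I_Y\otimes\pi_E^*L$ form a bounded family, so they all lie in $\cT_\lambda$ for $\lambda\ll0$. The space of quasimaps is then $\Hilb(\beta',N+1,n')\times\Pic^0(E)$, and $Q$ is given by Theorem~\ref{Igusa}.

Finally, let $u=w'-jv'$. Then $\la u,v'\ra=n'-2Nj$, and $\im Z(u)=t(\lambda j-H\cdot\beta')$ is positive exactly when $j<0$. Substituting this in $Q-W$ gives the formula.
\end{proof}

\section{Work of Dabholkar, Murthy and Zagier}\label{secDMZ}

We now recall the mock Jacobi forms of \cite{DMZ}, whose construction builds on Zwegers's thesis \cite{Zw}, and the Hecke operator that we shall apply to them.

The function $\psi_N$ is a meromorphic Jacobi form of weight $-10$ and index $N$, with double poles at $z\in\Z\tau+\Z$. Its \emph{polar part} is the Appell--Lerch sum
\[
\psi^P_N(\tau,z):=\frac{p_{24}(N+1)}{\eta(\tau)^{24}}\sum_{j\in\Z}\frac{q^{Nj^2+j}\,\zeta^{2Nj+1}}{(1-q^j\zeta)^2},
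\]
and its \emph{finite part} is $\psi_N^F:=\psi_N-\psi_N^P$. For $|q|<|\zeta|<1$, the geometric series gives
\begin{equation}\label{polar}
\psi^P_N=\frac{p_{24}(N+1)}{\eta(\tau)^{24}}\sum_{j,l\in\Z}\big([l>0]-[j<0]\big)\,l\;q^{Nj^2+jl}\,\zeta^{2Nj+l}.
\end{equation}
Put $\vartheta_\ell(\tau,z)=\sum_{l\equiv\ell\,(2N)}q^{l^2/4N}\zeta^l$ and $y=\im\tau$.

\begin{theorem}[\cite{DMZ}]\label{DMZthm}
The function $\psi^F_N$ is holomorphic, and it has an expansion $\psi_N^F=\sum_{\ell\bmod2N}g_\ell(\tau)\vartheta_\ell(\tau,z)$. Put
\[
\widehat g_\ell:=g_\ell+\frac{p_{24}(N+1)}{2\,\eta^{24}}\sum_{l\equiv\ell\,(2N)}\left(|l|\erfc\Big(|l|\sqrt{\tfrac{\pi y}{N}}\Big)-\frac{\sqrt N\,e^{-\pi l^2y/N}}{\pi\sqrt y}\right)q^{-l^2/4N}.
\]
Then $\sum\widehat g_\ell\vartheta_\ell$ transforms as a Jacobi form of weight $-10$ and index $N$.
\end{theorem}

In particular, $c_N^F(u^2/2,\la u,v\ra)$ depends only on $u$ modulo $\Z v$. It is the coefficient of $q^{u_0^2/2}$ in $g_{\la u,v\ra}$. Differentiating term by term gives
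\begin{equation}\label{shadow}
\frac{\partial\widehat g_\ell}{\partial\overline\tau}=\frac{i\sqrt N\,p_{24}(N+1)}{8\pi y^{3/2}}\cdot\frac{\overline{\vartheta_\ell(\tau,0)}}{\eta(\tau)^{24}}.
\end{equation}

The map $x_\perp\mapsto x\cdot\beta$ identifies $K^\vee/K$ with $\Z/2N$, and $x_\perp^2/2\equiv-(x\cdot\beta)^2/4N\pmod1$. We may therefore index the $g_\ell$ by $K^\vee/K$. Theorem~\ref{DMZthm} then says that $(\widehat g_\mu)$ has weight $-21/2$ for the Weil representation of $K$. For $\mu\in K^\vee$ define
\begin{equation}\label{hecke}
h_\mu(\tau):=\frac1m\sum_{\substack{rs=m\\ \mu\in rK^\vee}}\ \sum_{b\bmod s}e^{-\pi ib(\mu/r)^2/s}\;g_{\mu/r}\!\left(\frac{r\tau+b}{s}\right),
\end{equation}
and define $\widehat h_\mu$ in the same way from $\widehat g$. These depend only on $\mu$ modulo $mK$. Up to normalization, \eqref{hecke} is the Hecke operator of Bouchard, Creutzig and Joshi \cite{BCJ}, and the next lemma is a case of their result.

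\begin{lemma}\label{heckelemma}
The vector $(\widehat h_\mu)$ has weight $-21/2$ for the Weil representation of $K^\vee/mK$.
\end{lemma}

\begin{proof}
Split $K_\R$ orthogonally into a positive plane and a negative space of dimension $19$, and write $x=x_++x_-$. By the transformation law of Siegel's theta function,
\[
\varphi(\tau,\mathbf z):=\sum_{x\in K^\vee}\widehat g_x(\tau)\exp\big(-\pi i\tau x_-^2-\pi i\overline\tau x_+^2+2\pi i\,x\cdot\mathbf z\big)
\]
transforms as a Jacobi form of weight $(-1,1)$ for $K$. The two weights add up to zero. So the usual sum over matrices of determinant $m$,
\[
\frac1m\sum_{rs=m}\ \sum_{b\bmod s}\varphi\Big(\frac{r\tau+b}s,r\mathbf z\Big),
\]
transforms as a Jacobi form of the same weight for $K(m)$. Putting $\mu=rx$ shows that its theta coefficients are the $\widehat h_\mu$. The theta functions of $K(m)$ are linearly independent as functions of $\mathbf z$, and the lemma follows.
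\end{proof}

\section{Proofs of Theorems~\ref{Main} and \ref{Formula}, and a numerical example}\label{secProof}

\subsection{Proof of Theorem~\ref{Formula}.}
By Lemma~\ref{special} we may use Proposition~\ref{compare}. Let $c_N^P$ denote the coefficients of \eqref{polar}. If $u=u'+jv'$ and $l=\la u',v'\ra$, then $u^2/2=u'^2/2+jl+Nj^2$ and $\la u,v'\ra=l+2Nj$. So for every Mukai vector $u$ on $S'$, with $\ell=\la u,v'\ra$, we have
\[
c^P_N(u^2/2,\ell)=p(v)\sum_{j\in\Z}\big([\ell>2Nj]-[j<0]\big)(\ell-2Nj)\,p(u-jv').
\]
The class $w'-jv'$ has rank $-j$, so it is divisible by $r$ exactly when $r\mid j$ and $r\mid w'$. Insert the definition of $J$ in Proposition~\ref{compare}, and replace $j$ by $rj$ in the $r$-th term. The factor $n'-2Nj$ contributes one power of $r$, and we obtain
\[
(-1)^{n'+1}\,\Omega(v,w)=\sum_{r\mid w'}\frac1r\,\big(c_N-c_N^P\big)\!\left(\frac{w'^2}{2r^2},\frac{n'}r\right).
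\]
Here $c_N-c_N^P=c_N^F$, and $n'\equiv\la v,w\ra\pmod2$. Moreover $r\mid w'$ exactly when $w'$ is divisible by $r$ modulo $\Z v'$. Transporting the formula by the isometry $\Phi$ completes the proof. \qed

\subsection{Proof of Theorem~\ref{Main}.}
We take $h_\mu$ as in \eqref{hecke}. The transformation law is Lemma~\ref{heckelemma}.

Since $\Lambda$ is primitive in $H^*(S,\Z)$, we may evaluate Theorem~\ref{Formula} in the larger lattice. Multiplication by $e^x$, where $x\cdot\beta=-n$, is an isometry of that lattice which fixes $\pt$ and takes $v$ to $(0,\beta,0)$. It identifies $H^*(S,\Z)/\Z v$ with $\Z\oplus K^\vee\oplus\Z$. The set $w+\Z\pt$ becomes the set of triples $(m,\mu,k)$, where $\mu$ represents $\mu(\gamma)$ and $k\in\Z$. The exponent of $q$ in \eqref{hgamma} is $u_0^2/2m=\mu^2/2m-k$.

The triples divisible by $r$ are the $r\cdot(s,\mu/r,k')$ with $rs=m$, $\mu\in rK^\vee$ and $k'\in\Z$. Write $g[x]$ for the coefficient of $q^x$ in $g$. Theorem~\ref{Formula} gives
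\[
h_\gamma(\tau)=\sum_{\substack{rs=m\\ \mu\in rK^\vee}}\frac1r\sum_{x\in\frac12(\mu/r)^2+s\Z}g_{\mu/r}[x]\;q^{rx/s}.
\]
The sum over $b$ in \eqref{hecke} selects these same exponents $x$, with a factor $s$. Hence $h_\gamma=h_\mu$.

It remains to prove \eqref{anomaly}. Differentiate $\widehat h_\mu$ using \eqref{shadow}. The chain rule and the power of $y$ give a factor $(s/r)^{1/2}$, and the sum over $b$ gives a factor $s$. Since $\frac sm(s/r)^{1/2}=\sqrt m/r^2$, we get
\[
\frac{\partial\widehat h_\mu}{\partial\overline\tau}=\frac{i\sqrt{Nm}\,p(v)}{8\pi y^{3/2}}\sum_{\substack{rs=m\\ \mu\in rK^\vee}}\frac1{r^2}\sum_{k,l}p_{24}(k+1)\,q^{r^2k/m}\,\overline q^{\,r^2l^2/4Nm}.
\]
The inner sum is over the integers $k,l$ such that $l$ represents $\mu/r$ in $\Z/2N$ and $k-l^2/4N\in\frac12(\mu/r)^2+s\Z$. These pairs correspond bijectively to the vectors $u\in w+\Z v+\Z\pt$ which are divisible by $r$, through $k=u^2/2r^2$ and $l=\la u,v\ra/r$. Summing over $r$ produces $J(u)$, and \eqref{anomaly} follows. \qed

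\subsection{An example.}

\begin{example}
Let $S$ be a double cover of $\C\mathrm{P}^2$, let $\beta$ be the pullback of a line, and let $D=\beta+S$. Then $N=m=1$. By \cite{DMZ},
\[
\eta^{24}\,\psi_1^F=3E_4\,\varphi_{-2,1}-648\sum_{k,\ell}H(4k-\ell^2)\,q^k\zeta^\ell,
\]
where $\varphi_{-2,1}=\zeta-2+\zeta^{-1}+O(q)$ is the weak Jacobi form of weight $-2$ and index $1$, and $H$ is the Hurwitz class number. So class numbers enter the count of sheaves on this compact threefold, as they do on $\C\mathrm{P}^2$ \cite{VW,MO}. The two generating functions are
\[
\begin{split}
h_0(\tau)&=q^{-1}\big(48-648\,q-50064\,q^2+\cdots\big),\\
h_1(\tau)&=q^{-5/4}\big(3+600\,q+25353\,q^2+\cdots\big).
\end{split}
\]
The leading terms agree with evident families of sheaves. The structure sheaves of the divisors in class $D$, with their twists by $\Pic^0(E)$, form the plane $|\beta|$ modulo $G$. This matches $\Omega=3$. For $v=(0,\beta,0)$ and $w=(1,0,1)$, the extensions of $i_{a*}\cO_S$ by $A\boxtimes L$ are given by a pure sheaf $A$ of class $v$ with a section. Modulo $G$ they form the universal curve over $|\beta|$, which is a $\mathbb{P}^1$-bundle over $S$. It is smooth of dimension $3$ with Euler characteristic $48$, which matches $\Omega=-48$.
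\end{example}

\end{document}
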